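\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{recalled}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }
\renewcommand{\refname}{Bibliography}
\title{The Campana--P\u aun growth estimate\\ without Yau's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n$, and $\varphi:\C^n\to X$ is holomorphic. We call $\varphi$ non-degenerate when $\varphi^*\omega^n\not\equiv0$.

This note gives a short proof of the theorem of Campana and P\u aun that bounds the growth of such a map from below in terms of the numerical dimension of $K_X$. The principle is that a large ball mapped into $X$ forces $K_X+\ep\omega$ to have small volume, and that this can be read off a single plurisubharmonic envelope.

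Put $\beta=\ddb|z|^2$ and $B_r=\{|z|<r\}$. Growth is measured by the characteristic function
\[
T(r)=\int_0^r\frac{dt}{t^{2n-1}}\int_{B_t}\varphi^*\omega\wedge\beta^{n-1}.
\]

\begin{theorem}[{\cite[Th\'eor\`eme 2]{CP}}]
Assume that $K_X$ is pseudo-effective, of numerical dimension $\nu$, and that $\varphi$ is non-degenerate. For every $r_0>0$ there is $C>0$ such that
\begin{equation}\label{main}
T(r)^{1-\nu/n}\ge Cr^2
\end{equation}
for all $r\ge r_0$. If $d\varphi(0)\neq0$, one constant serves for all $r>0$.
\end{theorem}

In \cite{CP} the inequality is written for all $r>0$ with no proviso, but it can fail as $r\to0$ when $d\varphi(0)=0$. Section 2 determines exactly when this happens, and proves the printed statement in every other case.

For $\nu=n$ the left side of \eqref{main} is constant. One therefore recovers the classical result of Kodaira, Griffiths and Kobayashi--Ochiai.

\begin{recalled}[see \cite{KO}]
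If $X$ is of general type, no holomorphic map $\C^n\to X$ is non-degenerate.
\end{recalled}

The proof in \cite{CP} first builds, for each $\ep>0$, a current whose determinant is at least a constant times $\ep^{n-\nu}$. This takes a resolution of singularities, K\"ahler metrics with uniform bounds on the blow-ups, Yau's solution of the Calabi conjecture on each of them, and a direct image. The potentials are then estimated by regularization, and an Ahlfors-type maximum principle concludes. Later, Noguchi--Winkelmann \cite{NW} and Campana--Winkelmann \cite{CW} showed by sub-mean value arguments that $\varphi$ has order at least $2$ under related hypotheses, but their bound does not involve $\nu$.

Here the current is not built at all. We push the Ahlfors test function down to $X$ and take the largest quasi-plurisubharmonic function below it. When $\ep$ is of size $1/T(r)$, its Monge--Amp\`ere mass is at most $Cr^{-2n}$ and at least $\delta\ep^{n-\nu}$, which is the theorem. We never modify $X$ and never solve an equation on it. Beyond standard properties of plurisubharmonic functions and their Bedford--Taylor products, we quote two local textbook facts: balayage in a ball (that is, the homogeneous Dirichlet problem), and the inequality for the Monge--Amp\`ere measure of a maximum. They are stated in 1.4 and 1.5.

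The ingredients have the following origins. The test function and the choice of $\ep$ come from \cite[2.8]{CP}. Taking an infimum over preimages imitates the Kobayashi--Eisenman volume form. Computing a volume on the contact set of an envelope is an idea of Berman and Berman--Demailly \cite{BD}; see also \cite{DT}. The principle that the envelope of a supersolution is a supersolution is due to Guedj--Lu--Zeriahi \cite{GLZ}, and we treat the contact set as in Guedj--Lu \cite[\S1.1]{GL}. The mass comparison in 1.6 is an easy case of \cite[Theorem 1.16]{BEGZ}. None of these results is assumed below. What appears to be new is the use of the test function as an obstacle, which makes Yau's theorem unnecessary.

\section{Proof of Theorem 1}

\step{1.1}
For a smooth closed real $(1,1)$-form $\gamma$, a function $v$ is called $\gamma$-psh if $\rho+v$ is plurisubharmonic (psh), and not identically $-\infty$, for each local potential $\rho$ of $\gamma$. We then write $\gamma_v=\gamma+\ddb v$. Products of closed positive $(1,1)$-currents with locally bounded potentials are taken in the sense of \cite{BT}. They are closed, positive, symmetric and multilinear.

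Let $\theta=\ddb\log\det(\omega_{j\bar k})$ be the curvature form of $K_X$. As in \cite[2.1]{CP}, following Boucksom and Tsuji, $\nu$ is the largest $k$ such that
\[
\lim_{\ep\to0}\ \sup_S\int_{X\setminus Y}S^k\wedge\omega^{n-k}>0 .
\]
Here $S=\theta+\ep\omega+\ddb\psi$ runs over the positive currents with analytic singularities, and $Y$ is the singular set of $S$. We use only that $\psi$ is locally bounded on $X\setminus Y$ and equals $-\infty$ on $Y$. The supremum is nondecreasing in $\ep$, since a positive multiple of $\omega$ may be added to $S$. So there is $\delta>0$ such that, for every $\ep>0$, some $S$ satisfies
\begin{equation}\label{delta}
\int_{X\setminus Y}S^\nu\wedge\omega^{n-\nu}\ge\delta .
\end{equation}

Fix $r\ge1$, set
\[
\ep=T(1)/T(r)\in(0,1],\qquad \gamma=\theta+3\ep\omega,
\]
and choose $S,\psi,Y$ as in \eqref{delta}. A bound is called \emph{uniform} if it is independent of $r$ and of this choice.

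\step{1.2}
We define the obstacle. Write $\varphi^*\omega^n=J\beta^n$ and $\Omega=B_r\cap\{J>0\}$. On $\Omega$ the map $\varphi$ is locally biholomorphic and $\ddb\log J=\varphi^*\theta$. Let $\tr$ denote the trace with respect to $\beta$, and let $G$ be the Green potential given by
\[
\tr\ddb G=-\tr\varphi^*\omega\ \text{ in }B_r,\qquad G=0\ \text{ on }\partial B_r .
\]
It is smooth, superharmonic and nonnegative. Jensen's formula gives $G(0)=c_nT(r)$, where $c_n$ depends only on $n$. On $\Omega$ put
\[
q=1-|z|^2/r^2,\qquad H=3\ep G-\log J-2n\log q,\qquad Q=\varphi^*\gamma+\ddb H .
\]
In the trace of $Q$, the first two terms of $H$ cancel $\varphi^*\gamma$. Using also $G\ge0$, we obtain
\begin{equation}\label{trace}
\tr Q=2n\,\frac{nq+1-q}{r^2q^2}\le\frac{2n^2}{r^2q^2}\le\frac{2n^2}{r^2}\,(e^HJ)^{1/n}.
\end{equation}

Each of the three terms of $H$ is bounded below, and $H\to+\infty$ at $\partial\Omega$. Hence the sets $\{H\le a\}$ are compact, and we may define
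\[
h(x)=\min\{H(z): z\in\Omega,\ \varphi(z)=x\},
\]
with $h=+\infty$ outside $\varphi(\Omega)$. The function $h:X\to(-\infty,+\infty]$ is continuous, because $\{h\le a\}=\varphi(\{H\le a\})$ is compact and $\{h<a\}=\varphi(\{H<a\})$ is open.

\step{1.3}
The following bound allows us to form the envelope of $h$.

\begin{lemma}
There is a uniform constant $M$ such that every $\gamma$-psh function $v\le h$ satisfies $v\le M$.
\end{lemma}

\begin{proof}
Put $f=\sup_Xv-v\ge0$. We first recall why $\int_Xf\,\omega^n$ is uniformly bounded. Cover $X$ by finitely many coordinate unit balls $U_j$ whose charts extend to radius $4$. As $v$ is $(\theta+3\omega)$-psh, the sub-mean value inequality on the ball of radius $2$ about any $x\in U_j$ gives
\[
\int_{U_j}f\,\omega^n\le C\,(1+f(x)).
\]
Taking for $x$ a zero of $f$ bounds one of these integrals. Averaging over $x\in U_j\cap U_k$ passes a bound from $U_k$ to any $U_j$ that meets it, and $X$ is connected.

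Now fix a ball $D\Subset B_1\cap\{J>0\}$, independent of $r$, on which $\varphi$ is injective. On $D$ we have
\[
\sup_Xv\le f\circ\varphi+H .
\]
Average this over $D$. The mean of $f\circ\varphi$ is uniformly bounded, by the above and a change of variables. The terms $-\log J$ and $-\log q\le-\log(1-|z|^2)$ are uniformly bounded on $D$. Finally, $G$ is nonnegative and superharmonic, so
\[
\ep\int_DG\,\beta^n\le\ep\,G(0)\int_{B_1}\beta^n=c_nT(1)\int_{B_1}\beta^n .\qedhere
\]
\end{proof}

Set
\[
u=\sup\{v:\ v\text{ is $\gamma$-psh on }X,\ v\le h\}.
\]
The family contains $\psi-c$ for some constant $c$, whose size will not matter. The upper semicontinuous regularization of $u$ is $\gamma$-psh, and it is $\le h$ since $h$ is continuous. So it equals $u$. Thus $u$ is $\gamma$-psh and
\begin{equation}\label{bounds}
\psi-c\le u\le\min(h,M).
\end{equation}
In particular the measure $\gamma_u^n$ is defined on $X\setminus Y$. We bound it above in 1.4 and 1.5, and bound its mass below in 1.6.

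\step{1.4}
The measure $\gamma_u^n$ vanishes on $\{u<h\}\setminus Y$. This is the usual balayage argument.

\begin{recalled}[{Bedford--Taylor, \cite[Proposition 9.1]{BT}}]
Let $g$ be psh and locally bounded on an open set $U\subset\C^n$, and let $B\Subset U$ be a ball. There is a psh function $\hat g\ge g$ on $U$ such that $\hat g=g$ on $U\setminus B$ and $(\ddb\hat g)^n=0$ on $B$.
\end{recalled}

Suppose $x\notin Y$ and $u(x)<h(x)$. On a small chart $U\subset X\setminus Y$ about $x$ we have $\gamma=\ddb\rho$ and, by semicontinuity, $\rho+u<a<\rho+h$ for some constant $a$. Apply the theorem to $g=\rho+u$ and a ball $B\ni x$. The maximum principle gives $\hat g\le a$. Replacing $u$ by $\hat g-\rho$ on $U$ therefore produces a $\gamma$-psh function between $u$ and $h$. It must be $u$ itself, so $\gamma_u^n=0$ on $B$.

\step{1.5}
On the contact set we use the second local fact.

\begin{recalled}[{Bedford--Taylor, Demailly; see \cite[Chapter 3]{GZ}}]
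Let $\alpha$ be a smooth closed real $(1,1)$-form on a complex $n$-manifold. If $v,w$ are locally bounded and $\alpha$-psh, then
\begin{equation}\label{max}
\mathbf 1_{\{v\ge w\}}\,\alpha_v^n\le\alpha_{\max(v,w)}^n .
\end{equation}
\end{recalled}

On $\Omega'=\Omega\setminus\varphi^{-1}(Y)$ we have $u\circ\varphi\le H$. Let $\Gamma\subset\Omega'$ be the set where equality holds, so that $\varphi(\Gamma)=\{u=h\}\setminus Y$. A smooth function that touches a psh function from above inherits the sub-mean value inequality at the contact point. Hence $Q\ge0$ at each point of $\Gamma$.

For $t>0$, both $u\circ\varphi$ and $H$ are $(\varphi^*\gamma+t\beta)$-psh on the neighbourhood $\Omega'\cap\{Q+t\beta>0\}$ of $\Gamma$, and their maximum is $H$. By \eqref{max},
\[
\mathbf 1_\Gamma\,(\varphi^*\gamma_u)^n\le\mathbf 1_\Gamma\,(\varphi^*\gamma_u+t\beta)^n\le\mathbf 1_\Gamma\,(Q+t\beta)^n .
\]
Let $t\to0$. Then use the arithmetic-geometric mean inequality, \eqref{trace}, and the bound $H=u\circ\varphi\le M$ on $\Gamma$:
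\[
\mathbf 1_\Gamma\,(\varphi^*\gamma_u)^n\le\mathbf 1_\Gamma\Big(\frac{\tr Q}{n}\Big)^n\beta^n\le\frac{A}{r^{2n}}\,\varphi^*\omega^n,\qquad A=(2n)^ne^M .
\]
Cover $\Omega'$ by countably many open subsets $V_j$ on which $\varphi$ is injective. The inequality of measures $\gamma_u^n\le Ar^{-2n}\omega^n$ holds on each Borel set $\varphi(\Gamma\cap V_j)$. Making these sets disjoint, we see that it holds on their union $\varphi(\Gamma)$ with the same constant. Together with 1.4 this gives
\begin{equation}\label{upper}
\gamma_u^n\le Ar^{-2n}\,\omega^n\qquad\text{on }X\setminus Y .
\end{equation}

\step{1.6}
For the lower bound we compare $u$ with a function slightly more singular than $\psi$. Choose $\eta>0$ so small that $\eta\psi$ is $\ep\omega$-psh, and put $w=\psi+\eta\psi$. Then
\[
\gamma_w=S+\ep\omega+(\ep\omega+\eta\,\ddb\psi)
\]
is a sum of three positive currents. Hence $\gamma_w^n\ge\ep^{n-\nu}S^\nu\wedge\omega^{n-\nu}$ on $X\setminus Y$.

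Let $u_k=\max(w+k,u)$ for $k\ge1$. By \eqref{bounds}, $u_k=u$ outside $\{\eta\psi\ge-k-c\}$, which is a compact subset of $X\setminus Y$. So the difference
\[
\gamma_{u_k}^n-\gamma_u^n=\ddb\Big((u_k-u)\sum_{j=0}^{n-1}\gamma_{u_k}^j\wedge\gamma_u^{n-1-j}\Big)
\]
is $\ddb$ of a current with compact support in $X\setminus Y$, and has integral zero. By \eqref{max},
\[
\int_{X\setminus Y}\gamma_u^n=\int_{X\setminus Y}\gamma_{u_k}^n\ge\int_{\{w+k\ge u\}\setminus Y}\gamma_w^n .
\]
As $k\to\infty$ the last domain increases to $X\setminus Y$, and \eqref{delta} yields
\begin{equation}\label{lower}
\int_{X\setminus Y}\gamma_u^n\ge\delta\,\ep^{n-\nu}.
\end{equation}

\step{1.7}
Comparing \eqref{upper} and \eqref{lower}, we find that for every $r\ge1$
\[
\delta\,\Big(\frac{T(1)}{T(r)}\Big)^{n-\nu}\le\frac{A}{r^{2n}}\int_X\omega^n ,
\]
where $\delta$ and $A$ do not depend on $r$. Taking $n$-th roots gives \eqref{main} for $r\ge1$.

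For $r_0\le r\le1$ it suffices to note that $T(r)\ge T(r_0)>0$. If $d\varphi(0)\ne0$, then $T(r)/r^2$ has a positive limit as $r\to0$, so \eqref{main} extends to all $r>0$. Theorem 1 is proved.\qed

\medskip\noindent\textbf{Remark.}
One may read the definition of $\nu$ more broadly, allowing every $\psi$ that is locally bounded off a proper analytic set $Y$. The proof is the same, with $w=\psi+\eta\chi$ in 1.6. Here $\chi$ is a quasi-psh function that is smooth off $Y$ and has logarithmic poles along $Y$ \cite[Lemma 2.1]{DP}.

\section{Small radii}

Keep the hypotheses of Theorem 1, and let $m\ge1$ be the vanishing order of $\varphi-\varphi(0)$ at the origin, in a chart. The Taylor expansion of $\tr\varphi^*\omega$ begins with a nonzero nonnegative homogeneous polynomial of degree $2m-2$. Therefore $T(r)\sim b\,r^{2m}$ as $r\to0$, with $b>0$. Combined with Theorem 1, this shows that \eqref{main} holds for all $r>0$ with a single constant if and only if
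\[
m\,(1-\nu/n)\le1 .
\]
The condition fails for the map $z\mapsto z^2$ from $\C$ to an elliptic curve $\C/\Lambda$ with its flat metric. There $\nu=0$ and $T(r)=b\,r^4$. So the restriction on small radii in Theorem 1 cannot be dropped.

\end{document}
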